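# The Titchmarsh–Sears theorem for Hamiltonian systems without an energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch and Malamud extended the Titchmarsh–Sears theorem to Hamiltonian systems with locally integrable coefficients and singular weight. We derive their theorem, under weaker hypotheses, from one pointwise inequality for a bounded angle. The argument treats both cases of the theorem at once. It uses no energy estimate, no cut-off functions and no regularization of the lower bound of the potential. We also give short, complete proofs of their regularity theorem and of their other two principal criteria.

## 1. The theorem and its earlier proofs

### Setting

On an interval $I$ let $\ell y=\mathcal Jy'+\mathcal By$, and let $\mathcal H\ge0$ be a weight. The $d\times d$ matrix functions $\mathcal B,\mathcal H$ are locally integrable, $\mathcal J$ is locally absolutely continuous and everywhere invertible, and
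$$\mathcal J^*=-\mathcal J,\qquad \mathcal B-\mathcal B^*=\mathcal J'.$$
Solutions are locally absolutely continuous, and pointwise relations are understood almost everywhere. The product rule gives Lagrange's identity
$$(f^*\mathcal J\varphi)'=f^*\ell\varphi-(\ell f)^*\varphi. \tag{1}$$

Put $\langle f,g\rangle=\int_I f^*\mathcal Hg$. Let $\mathcal L^2$ be the space of measurable $f$ with $\|f\|^2=\langle f,f\rangle<\infty$, and let $L^2$ be its quotient by the functions of norm zero.

The *minimal relation* $S\subset L^2\times L^2$ consists of the classes of pairs $(\varphi,\psi)$ that have compact support in the interior of $I$ and satisfy $\ell\varphi=\mathcal H\psi$. Its adjoint is
$$S^*=\{(f,g):\langle f,\psi\rangle=\langle g,\varphi\rangle\text{ for all }(\varphi,\psi)\in S\}.$$
By (1), $S\subset S^*$. We call $S$ *essentially self-adjoint* if $\overline S=S^*$. With $E_\lambda=\{y\in\mathcal L^2:\ell y=\lambda\mathcal Hy\}$, the formal and the ordinary deficiency indices are
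$$\mathcal N_\pm=\dim E_{\pm i},\qquad N_\pm=\dim\ker(S^*\mp i).$$

The main theorem concerns systems with $d=2n$ and
$$\mathcal J=\begin{pmatrix}0&J^*\\-J&0\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}V&B\\B^*-J'&-A\end{pmatrix},\qquad
\mathcal H=\begin{pmatrix}H&0\\0&0\end{pmatrix}, \tag{2}$$
where $V=V^*$ and $A,H\ge0$. Both $A$ and $H$ may be singular. For $J=I_n$, $B=-Q^*A$, $V=R-Q^*AQ$ and $A>0$, this is the matrix Sturm–Liouville equation
$$-(A^{-1}y'+Qy)'+Q^*y'+Ry=\lambda Hy.$$

Let $\gamma=\|A^{-1/2}JH^{-1/2}\|^{-1}$ where $A$ and $H$ are invertible, and $\gamma=0$ elsewhere. Then
$$\gamma^2|\eta^*J\xi|^2\le(\eta^*A\eta)(\xi^*H\xi)\qquad(\xi,\eta\in\mathbb C^n). \tag{3}$$
Since $\gamma\le\|J^{-1}\|\,\|A\|^{1/2}\|H\|^{1/2}$, the function $\gamma$ is locally integrable.

Reflection replaces the coefficients by $-\mathcal J(-x),\mathcal B(-x),\mathcal H(-x)$ and preserves the form (2). A hypothesis "at $-\infty$" means the same hypothesis for the reflected system. Results on $\mathbb R_-$ follow in this way from those on $\mathbb R_+=[0,\infty)$.

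**Theorem A** (Lesch–Malamud [LM, Theorems 5.6 and 5.7]). *Consider (2), and let $c=\max(1,1/\gamma)$. Suppose that on $\mathbb R_+$*
$$q\ge\delta>0,\qquad V\ge-qH,\qquad \int_0^\infty\frac{dx}{c\sqrt q}=\infty,$$
*and that one of the following holds:*

*(i) $q$ is locally absolutely continuous and $|(q^{-1/2})'|\le C_1/c$;*

*(ii) $q$ is non-decreasing.*

*Then $\mathcal N_\pm=N_\pm=n$ on $\mathbb R_+$. If $I=\mathbb R$ and the hypotheses hold at both ends, then $S$ is essentially self-adjoint.*

### Earlier proofs

The scalar theorem is due to Levinson [Lev], Titchmarsh [T] and Sears [Se], and the version for matrix potentials to Lidskii [Li]. Read [R] gives a more flexible scalar criterion.

The proofs known to me that handle matrix coefficients rest on the weighted energy estimate
$$\int^\infty q^{-1}y_2^*Ay_2<\infty .$$
In [LM] it is obtained by integrating twice and excluding blow-up in a nonlinear differential inequality. The alternative is a cut-off argument, used by Lesch [Les] for systems and by Braverman, Milatovic and Shubin [BMS] on manifolds.

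A second step then deduces that the boundary form vanishes at infinity. This settles case (i). For case (ii), [LM] adds a third step. Following Rofe-Beketov, it constructs a Lipschitz replacement for $q^{-1/2}$, using a possibly non-invertible change of variable and piecewise linear interpolation.

### What is new

Lemma 2 below replaces all three steps by one inequality, integrated once. It proves the following stronger statement.

**Theorem 1.** *Consider (2). Suppose there are a locally bounded measurable function $p\ge0$ on $\mathbb R_+$ and a constant $C\ge0$ such that, with $\sigma(x)=\int_0^x\gamma\sqrt p$,*
$$pV\ge-H,\qquad \sigma(\infty)=\infty,\qquad p-C\sigma\ \text{ is non-increasing}. \tag{4}$$
*Then $\mathcal N_\pm=N_\pm=n$ on $\mathbb R_+$. If $I=\mathbb R$ and the hypothesis holds at both ends, then $\mathcal N_\pm=N_\pm=0$ and $S$ is essentially self-adjoint.*

**Theorem 1 implies Theorem A.** Take $p=1/q$. Since $\gamma\ge1/c$, we have $\sigma(\infty)=\infty$. In case (ii), take $C=0$. In case (i),
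$$p'=2\sqrt p\,(q^{-1/2})'\le2C_1\sigma',$$
so take $C=2C_1$. ∎

In Theorem 1 only increases of $p$ are restricted. The function $p$ may jump down, vanish on intervals or be unbounded, and the truncation $\max(1,\cdot)$ is not needed.

The new contribution is the proof of Lemma 2. Angle variables are classical for scalar equations: they go back to Prüfer, and Hartman [H] obtained limit-point criteria by counting zeros. The angle used here is attached to one complex vector solution and stays in $(0,\pi)$, so there are no rotations to count.

Section 3 passes from boundary forms to deficiency indices by classical ideas, proved in full. No result of [LM] is used. Besides elementary analysis and linear algebra, the proof of Theorem 1 needs only existence and uniqueness for linear differential equations.

## 2. The boundary form vanishes

**Lemma 2.** *Assume (2) and (4) on $\mathbb R_+$. If $\lambda=\pm i$ and $y\in E_\lambda$, then $y^*\mathcal Jy\to0$ at $+\infty$.*

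*Proof.* The equations for $y=(y_1,y_2)$ are
$$(Jy_1)'=B^*y_1-Ay_2,\qquad J^*y_2'=(\lambda H-V)y_1-By_2 .$$
Put
$$w=-(Jy_1)^*y_2,\qquad a=y_2^*Ay_2,\qquad v=y_1^*Vy_1,\qquad h=y_1^*Hy_1 .$$
Then $h\in L^1(\mathbb R_+)$, $\;y^*\mathcal Jy=-2i\operatorname{Im}w$, and
$$w'=a+v-\lambda h .$$
Hence $\operatorname{Im}w$ has a finite limit. Suppose the limit is not zero. After multiplying $y$ by a constant, we have $|\operatorname{Im}w|\ge1$ on some half-line $[s,\infty)$. On this half-line put
$$u=\operatorname{Re}w,\qquad \theta=\operatorname{arccot}u\in(0,\pi),\qquad b=\frac{a}{1+u^2}.$$

By (3), $\gamma^2(1+u^2)\le\gamma^2|w|^2\le ah$. Also $u'=a+v$ and $pv\ge-h$. Therefore
$$\gamma^2\le bh,\qquad -p\theta'=\frac{pa+pv}{1+u^2}\ge pb-h .$$
For every $K>0$, the arithmetic–geometric mean inequality now gives
$$\boxed{\,2K\gamma\sqrt p\ \le\ pb+K^2h\ \le\ -p\theta'+(1+K^2)h.\,} \tag{5}$$

By (4), $p$ is locally of bounded variation and $dp\le C\,d\sigma$. Since $\theta$ is absolutely continuous and $0<\theta<\pi$, Riemann–Stieltjes integration by parts gives
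$$-\int_s^tp\theta'=p(s)\theta(s)-p(t)\theta(t)+\int_s^t\theta\,dp\le\pi p(s)+\pi C\bigl(\sigma(t)-\sigma(s)\bigr).$$
Integrating (5), we obtain
$$(2K-\pi C)\bigl(\sigma(t)-\sigma(s)\bigr)\le\pi p(s)+(1+K^2)\|y\|^2\qquad(t\ge s).$$
For $2K>\pi C$ this contradicts $\sigma(\infty)=\infty$. ∎

## 3. From boundary forms to deficiency indices

In this section the system is arbitrary and need not have the form (2).

The first lemma is the regularity theorem [LM, Theorem 2.4], which extends work of Orcutt and Kac. The proof in [LM], and the shorter one of Ghatasheh and Weikard [GW], go through finite subintervals. We work directly on $I$, with the linear-algebra argument familiar from ordinary differential operators (see [W]).

**Lemma 3.** *Let $f,g\in\mathcal L^2$. The class of $(f,g)$ lies in $S^*$ if and only if $f$ has a representative $f_0$ with $\ell f_0=\mathcal Hg$. In particular, such a representative exists for every pair in $\overline S$.*

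*Proof.* Sufficiency follows from (1).

For necessity, note that $\mathcal Hg$ is locally integrable by Cauchy–Schwarz. Choose any solution $z$ of $\ell z=\mathcal Hg$ and a fundamental matrix $Y$ of $\ell Y=0$. Let $D$ be the space of $\psi\in\mathcal L^2$ with compact support in the interior of $I$, and define
$$T:D\to\mathbb C^d,\qquad T\psi=\int_I Y^*\mathcal H\psi .$$

Suppose $T\psi=0$. Let $\varphi$ solve $\ell\varphi=\mathcal H\psi$ and vanish to the left of $\operatorname{supp}\psi$. By (1), $(Y^*\mathcal J\varphi)'=Y^*\mathcal H\psi$, so $\varphi$ also vanishes to the right of $\operatorname{supp}\psi$. Thus $(\varphi,\psi)\in S$, and (1) gives
$$\int f^*\mathcal H\psi=\int g^*\mathcal H\varphi=\int(\ell z)^*\varphi=\int z^*\mathcal H\psi .$$

The functional $\psi\mapsto\int(f-z)^*\mathcal H\psi$ therefore vanishes on $\ker T$, so it equals $\xi^*T\psi$ for some $\xi\in\mathbb C^d$. Hence $r=f-z-Y\xi$ satisfies $\int r^*\mathcal H\psi=0$ for all $\psi\in D$. Taking $\psi=1_{[s,t]}\,r$ for all $[s,t]$ in the interior of $I$ gives $\|r\|=0$. Put $f_0=z+Y\xi$. ∎

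By Lemma 3, $\ker(S^*-\lambda)$ is the image of $E_\lambda$ in $L^2$. Call the system *definite* if $\ell y=0$ and $\mathcal Hy=0$ force $y=0$. For a definite system the map $E_\lambda\to L^2$ is injective, so
$$N_\pm=\mathcal N_\pm. \tag{6}$$

Let $\kappa_\pm$ be the number of positive eigenvalues of $\pm i\mathcal J(x)$. It does not depend on $x$, because $\mathcal J$ is continuous and invertible. The lower bound in part (a) below is due to Weyl and Atkinson [A, §9.11]. The last step in part (b) is von Neumann's.

**Lemma 4.** *Suppose that, for all $y\in E_i\cup E_{-i}$, the function $y^*\mathcal Jy$ tends to $0$ at each infinite end of $I$.*

*(a) If $I=\mathbb R_+$, then $\mathcal N_\pm=\kappa_\pm$.*

*(b) If $I=\mathbb R$, then $N_\pm=0$ and $S$ is essentially self-adjoint.*

*Proof.* For a solution of $\ell y=\pm i\mathcal Hy$, put $Q_y=\pm i\,y^*\mathcal Jy$. By (1),
$$Q_y(s)-Q_y(t)=2\int_s^ty^*\mathcal Hy. \tag{7}$$

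(a) If $y\in E_{\pm i}$, then $Q_y(0)=2\|y\|^2\ge0$. So the space of initial values of $E_{\pm i}$ meets the negative spectral subspace of $\pm i\mathcal J(0)$ only in $0$. This gives $\mathcal N_\pm\le\kappa_\pm$.

Conversely, for each $k\in\mathbb N$ consider the solutions with $y(k)$ in the positive spectral subspace of $\pm i\mathcal J(k)$. Choose $\kappa_\pm$ of them with orthonormal values at $0$. By (7), each satisfies
$$2\int_0^ky^*\mathcal Hy\le\|\mathcal J(0)\|.$$
Along a subsequence the initial values converge to an orthonormal family, and so the solutions converge locally uniformly. The limits are $\kappa_\pm$ independent solutions with $2\|y\|^2\le\|\mathcal J(0)\|$.

(b) By (7), every $y\in E_{\pm i}$ has norm zero. Hence $N_\pm=0$ by Lemma 3. If $(f,g)\in S^*$ is orthogonal to $S$ in $L^2\oplus L^2$, then $(g,-f)\in S^*$. It follows that $g\pm if\in\ker(S^*\mp i)=\{0\}$, so $f=g=0$. Thus $\overline S=S^*$. ∎

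## 4. Proof of Theorem 1

Conjugation by $\operatorname{diag}(I_n,-I_n)$ changes the sign of $\mathcal J$, so $\kappa_+=\kappa_-=n$. Lemmas 2 and 4 give $\mathcal N_\pm=n$ on $\mathbb R_+$. On $\mathbb R$, applying Lemma 2 at both ends, they give $N_\pm=0$ and essential self-adjointness.

By (6), it remains to check definiteness. Let $\ell y=0$ and $Hy_1=0$. The set $G=\{\gamma>0\}$ has positive measure, and $A,H$ are invertible on it. Thus $y_1=0$ almost everywhere on $G$. An absolutely continuous function has derivative zero almost everywhere on its zero set, so
$$Ay_2=B^*y_1-(Jy_1)'=0\quad\text{almost everywhere on }G.$$
Hence $y$ vanishes at some point, and therefore everywhere. ∎

## 5. The other two principal criteria of Lesch and Malamud

For completeness we prove the other minimality criterion and the maximality criterion of [LM]. The system is again arbitrary. No novelty is claimed for the ideas in this section.

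**Proposition 5** ([LM, Theorems 3.2(1) and 5.2]). *Let $\gamma_0=\|\mathcal H^{-1/2}\mathcal J\mathcal H^{-1/2}\|^{-1}$ where $\mathcal H$ is invertible, and $\gamma_0=0$ elsewhere. If $\int_0^\infty\gamma_0=\infty$, then $\mathcal N_\pm=N_\pm=\kappa_\pm$ on $\mathbb R_+$. If $I=\mathbb R$ and the integral diverges at both ends, then $S$ is essentially self-adjoint.*

*Proof.* The function $\gamma_0\le\|\mathcal J^{-1}\|\,\|\mathcal H\|$ is locally integrable. For $y\in E_{\pm i}$, the function $y^*\mathcal Jy$ has a limit at each infinite end, by (7). The limit is zero because $\gamma_0|y^*\mathcal Jy|\le y^*\mathcal Hy$ is integrable. The system is definite because $\mathcal H$ is invertible on a set of positive measure. Apply Lemma 4 and (6). ∎

The next result is proved in [LM] through self-adjoint extensions, Hilbert–Schmidt resolvents and Fredholm theory. The classical variation-of-constants argument (compare [A, §9.11]) suffices, and it does not need definiteness.

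**Proposition 6** ([LM, Theorems 5.14 and 5.16, Corollary 5.17]). *On $\mathbb R_+$, let $\ell Y_\lambda=\lambda\mathcal HY_\lambda$ with $Y_\lambda(0)=I_d$. The following are equivalent:*

1. *$\mathcal N_+=\mathcal N_-=d$;*
2. *$\dim E_\lambda=d$ for every $\lambda\in\mathbb C$;*
3. *$\int_0^\infty\operatorname{tr}(Y_0^*\mathcal HY_0)<\infty$.*

*For $\mathcal B=0$, the last condition reads $\int_0^\infty\operatorname{tr}\mathcal H<\infty$.*

*Proof.* Condition 3 says that $\dim E_0=d$. It therefore suffices to derive condition 2 from $\dim E_\mu=\dim E_{\bar\mu}=d$, and to apply this with $\mu=0$ and $\mu=i$. By (1),
$$(Y_{\bar\mu}^*\mathcal JY_\lambda)'=(\lambda-\mu)Y_{\bar\mu}^*\mathcal HY_\lambda .$$
In particular $Y_{\bar\mu}^*\mathcal JY_\mu=\mathcal J(0)$. Writing $Y_\lambda=Y_\mu Z$, we obtain
$$\mathcal J(0)Z'=(\lambda-\mu)\,(Y_{\bar\mu}^*\mathcal HY_\mu)\,Z .$$
The coefficient is integrable by Cauchy–Schwarz, so $Z$ is bounded by Gronwall's inequality. Hence the columns of $Y_\lambda=Y_\mu Z$ lie in $\mathcal L^2$. ∎
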